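\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,slashed}
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\s}[1]{\slashed{#1}}

\begin{document}

\title{The On-Shell Relation for the Pion-Nucleon Sigma Term at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the on-shell relation between the $\pi N$ amplitude and the nucleon scalar form factor at the Cheng-Dashen point through fifth order in the chiral expansion, where two-loop graphs first appear. The remainder in this relation was known to fourth order, where it is analytic in the quark mass. We obtain its leading non-analytic part in closed form. This part is of order $M_\pi^5$, contains a chiral logarithm, and involves no unknown constant. Three selection rules reduce the calculation to three graphs along the nucleon line and one in the pion cloud. At the physical pion mass the new term lies between about $-5$ and $-10$ MeV. Current determinations of the sigma term allow 2 MeV for the entire remainder.
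\end{abstract}
\maketitle

\section{Introduction}

The pion-nucleon sigma term $\sigma_{\pi N}=\sigma(0)$ is tied to scattering data by a chiral Ward identity. Weinberg's on-shell form of the identity \cite{W,YZ} writes the isoscalar $\pi N$ amplitude as the scalar form factor $\sigma(t)$ plus a correlator of two axial currents. The correlator is suppressed at the Cheng-Dashen point $s=u=m^2$, $t=2M^2$ \cite{CD,BPP}, where
\begin{equation}
F^2\bar D^+=\sigma(2M^2)+\Delta_R .
\label{LET}
\end{equation}
Here $M$ and $m$ are the pion and nucleon masses, $F$ is the pion decay constant, and the bar removes the pseudovector Born term. A value of $\sigma_{\pi N}$ obtained from (\ref{LET}) is only as accurate as the remainder $\Delta_R$.

Steele, Yamagishi and Zahed (SYZ) \cite{SYZ} evaluated Weinberg's relation to one loop with on-shell parameters, and fitted its subtraction constants to data. The remainder was computed to third order by Gasser, Sainio and \v{S}varc (GSS) \cite{GSS}. Bernard, Kaiser and Mei\ss ner (BKM) \cite{BKM} went to fourth order and found that all chiral logarithms cancel. They estimated the surviving contact term to be at most 2 MeV. Becher and Leutwyler \cite{BL} confirmed the cancellation. These results are the basis for the allowance $|\Delta_R|\lesssim2$ MeV in the Roy-Steiner value $\sigma_{\pi N}=59.0(3.5)$ MeV \cite{RS,REV}. The nucleon mass and $\sigma(0)$ are known at two loops \cite{MASS,SIG2}, but we know of no such calculation for $\Delta_R$.

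This paper carries (\ref{LET}) to two loops. We find
\begin{align}
\Delta_R={}&CM^4-\frac{M^5}{\pi F^2}\left[4c_1^2+\frac{g_A^2c_1}{4m}+\frac{3g_A^4}{128m^2}\right]
+\frac{g_A^2M^5}{512\pi^3F^4}\left[\bar\ell_3-6-\frac{3\pi^2}{4}\right]+O(M^6).
\label{MAIN}
\end{align}
The constant $C$ is the contact term of BKM and does not depend on the quark mass. The constant $c_1$ is defined by $\sigma_{\pi N}=-4c_1M^2+O(M^3)$, and $\bar\ell_3=\ln(\Lambda_3^2/M^2)$ is the usual meson constant \cite{GL}. Order symbols include logarithms throughout.

Section {\bf II} fixes the Lagrangian, and section {\bf III} the variables and kinematics. In section {\bf IV} we separate the scalar form factor and the Born term without computing either. Section {\bf V} shows that almost all other graphs vanish. The rest are evaluated in sections {\bf VI} and {\bf VII} and checked against known results. Section {\bf VIII} discusses the sigma term, and section {\bf IX} concludes. The vertices and the two-loop integral are given in the appendices.

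\section{Model}

We use the general two-flavor chiral Lagrangian with exact isospin \cite{GL,GSS,FMMS}. Write $U=\Omega_R\Omega_L^\dagger$ and
\[
u_\mu=i(\Omega_R^\dagger\partial_\mu\Omega_R-\Omega_L^\dagger\partial_\mu\Omega_L),\quad
\Gamma_\mu=\tfrac12(\Omega_R^\dagger\partial_\mu\Omega_R+\Omega_L^\dagger\partial_\mu\Omega_L),\quad
\chi_\pm=M^2(\Omega_R^\dagger\Omega_L\pm\Omega_L^\dagger\Omega_R).
\]
With $D_\mu=\partial_\mu+\Gamma_\mu$,
\begin{align}
{\cal L}_\pi={}&\frac{F^2}{4}{\rm Tr}(u_\mu u^\mu+\chi_+)+\frac{\ell_1}{4}({\rm Tr}\,u_\mu u^\mu)^2
+\frac{\ell_2}{4}{\rm Tr}(u_\mu u_\nu){\rm Tr}(u^\mu u^\nu)\nonumber\\
&+\frac{\ell_3+\ell_4}{16}({\rm Tr}\chi_+)^2+\frac{\ell_4}{8}{\rm Tr}(u_\mu u^\mu){\rm Tr}\chi_++\dots,\\
{\cal L}_N={}&\bar\psi\Big[i\s D-m+\frac{g_A}{2}\s u\gamma_5+c_1{\rm Tr}\chi_+
-\frac{c_2}{4m^2}\big({\rm Tr}(u_\mu u_\nu)D^\mu D^\nu+{\rm h.c.}\big)\nonumber\\
&\quad+\frac{c_3}{2}{\rm Tr}(u_\mu u^\mu)-\frac{c_4}{4}\gamma^\mu\gamma^\nu[u_\mu,u_\nu]+\dots\Big]\psi .
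\end{align}
The terms not shown are built from $u_\mu$, $\chi_\pm$ and covariant derivatives, which count as order 1, 2 and 1. The only other fact we need about them is that the third-order one-pion vertices are pseudovector \cite{FMMS,BL}.

We use dimensional regularization and the standard counting \cite{HB,IR}. Loop momenta of order $m$ give local terms, which are absorbed in the constants. Loop momenta of order $M$ give a graph with $L$ loops the order
\[
1+2L+\sum(d_N-1)+\sum(d_\pi-2),
\]
where $d_N$ and $d_\pi$ are the orders of its nucleon and meson vertices. The leading term of a graph is its static limit. Graphs of order five are therefore needed only in that limit, while graphs of order three and four need recoil corrections.

Propagators carry the physical masses. Since $\Delta_R$ will start at order $M^4$, bare and physical couplings need not be distinguished in it. The distinction matters only in the coefficient of $\sigma(t)$, where we write $F_0$ for the bare decay constant.

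\section{Strategy}

We want every external pion to appear with a derivative or a quark mass. The background field method \cite{BG,GL} does this. Set
\begin{equation}
\Omega_R=e^{i\phi/2F}e^{i\xi/2F},\qquad \Omega_L=e^{-i\phi/2F}e^{-i\xi/2F},
\label{SPLIT}
\end{equation}
where $\phi=\phi^a\tau^a$ is external and $\xi=\xi^a\tau^a$ is integrated over. The Lagrangian then depends on $\phi$ only through
\begin{equation}
u^\phi_\mu=-\frac{\partial_\mu\phi}{F},\qquad
\chi_-^\phi=-\frac{2iM^2\phi}{F},\qquad
\chi_+^\phi=2M^2\Big(1-\frac{\phi^2}{2F^2}\Big),\qquad
\Gamma^\phi_\mu=\frac{[\phi,\partial_\mu\phi]}{8F^2},
\label{BKG}
\end{equation}
given here to second order. We call a factor of $\phi$ a \emph{leg}.

For $\pi^a(q)N(p)\to\pi^b(q')N(p')$, put $P=(p+p')/2$ and $K=p+q$. At the Cheng-Dashen point,
\begin{equation}
q^2=q'^2=M^2,\qquad q\cdot q'=P\cdot q=P\cdot q'=0,\qquad P^2=m^2-\tfrac12M^2,\qquad K^2=m^2 .
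\end{equation}
The isoscalar amplitude is $T^+=\bar u(p')(A^++\s qB^+)u(p)$, and at this point $\bar D^+=A^+-g_{\pi NN}^2/m$. We extract $A^+$ with the spin average
\[
\A[X]=\frac{1}{8P^2}{\rm Tr}\big[(\s p'+m)X(\s p+m)\big].
\]
For a loop momentum $k$, define
\[
x=q\cdot k,\quad y=q'\cdot k,\quad z=P\cdot k,\quad
\bar x=x-\frac{M^2z}{2P^2},\quad \bar y=y-\frac{M^2z}{2P^2}.
\]
The traces give
\begin{gather}
\A[1]=1,\qquad \A[\s k]=\frac{mz}{P^2},\qquad \A[\s k\s q]=\bar x,\qquad \A[\s q'\s k]=\bar y,\nonumber\\
\A[\s q]=\A[\s q']=\A[\s q'\s q]=\A[\s q'\s k\s q]=0 .
\label{TR}
\end{gather}
Brown, Pardee and Peccei \cite{BPP} used the orthogonality of $P$, $q$ and $q'$ to show that $\Delta_R$ is small. We will apply it graph by graph.

\section{Weinberg's Relation}

Call a graph \emph{irreducible} if it stays connected when any one $\xi$ line is cut. Let $\gamma_{\xi\xi},\gamma_{\phi\xi},\gamma_{\phi\phi}$ be the irreducible two-point vertices in the vacuum. Let $G_{\xi\xi},G_{\phi\xi},G_{\xi\phi},G_{\phi\phi}$ be the irreducible amplitudes between physical nucleons.

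Equation (\ref{SPLIT}) is a change of variables, so no physical amplitude depends on $\phi$. For the vacuum amplitude this means $\gamma_{\phi\phi}=r^2\gamma_{\xi\xi}$, with $r=\gamma_{\phi\xi}/\gamma_{\xi\xi}$. Since $\gamma_{\phi\phi}$ has no pion pole, $r$ is regular on shell. For $\pi N\to N$ and $N\to N$ it means, on shell,
\[
G_{\phi\xi}=G_{\xi\phi}=rG_{\xi\xi},\qquad
G_{\phi\phi}-r(G_{\phi\xi}+G_{\xi\phi})+r^2G_{\xi\xi}=0 .
\]
Hence $G_{\phi\phi}=r^2G_{\xi\xi}$. The scattering amplitude is therefore $T=ZG_{\phi\phi}$, where $1/Z$ is the slope of $\gamma_{\phi\phi}$ at $q^2=M^2$. The $\ell_4$ term and the tadpole of (\ref{L22}) give
\[
\frac1Z=1+\frac{2(\ell_4M^2-\Delta_\pi)}{F_0^2}+O(M^4)=\frac{F^2}{F_0^2}+O(M^4).
\]
Here $\Delta_\pi$ is the pion propagator at the origin, and the second step is the one-loop formula for $F$ \cite{GL}.

The two legs can enter $G_{\phi\phi}$ in three ways. The term linear in $\Gamma_\mu^\phi$ is isovector. The term in $\chi_+^\phi$ acts as a relative change $-\phi^2/2F_0^2$ of the quark mass, so it gives exactly $\sigma(t)/F_0^2$. The rest, $G_{AA}$, is bilinear in $u_\mu^\phi$ and $\chi_-^\phi$. Thus
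\begin{equation}
F^2A^+=\sigma(t)+F_0^2\,\A[G_{AA}^+]+O(M^6).
\label{WEIN}
\end{equation}
This is Weinberg's relation in diagrams. From now on we consider only graphs of $G^+_{AA}$.

Next we remove the pole graphs, in which a single nucleon line separates the two legs. Following SYZ, we treat their ingredients as functions of $W=\s K$. By Lorentz invariance and parity, the dressed vertex acts on $u(p)$ as ${\cal V}(\s K)\gamma_5u(p)$. With $S$ the dressed propagator, the direct pole graphs sum to
\[
\bar u(p')\gamma_5H(\s K)\gamma_5u(p)=\bar u(p')H(-\s K)u(p),\qquad H(W)={\cal V}(W)^2S(W),
\]
where $H$ has residue $g_{\pi NN}^2$ at $W=m$. Since $\s K=m+\s q$ between the spinors, their contribution to $A^+$ is
\[
\lim_{W\to m}\frac{(W-m)H(W)+(W+m)H(-W)}{2W}=\frac{g_{\pi NN}^2}{2m}+{\cal V}(-m)^2S(-m).
\]
The first term and its crossed partner make up the Born subtraction.

In the second term $S(-m)\simeq-1/2m$. A pseudovector vertex does not contribute to ${\cal V}(-m)$, because $\s q\gamma_5u(p)=(\s K+m)\gamma_5u(p)$. All other contributions to the vertex matrix are $O(M^3)$. The component of $\gamma_5u(p)$ with $\s K=-m$ is of order one, so ${\cal V}(-m)=O(M^3)$. The pole graphs thus contribute $O(M^6)$ to $\Delta_R$.

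Contact tree graphs are polynomials in $M^2$ at the Cheng-Dashen point. Their second-order part is proportional to $q\cdot q'$ or $(P\cdot q)^2$ and vanishes. They therefore give a constant times $M^4$, up to $O(M^6)$.

\section{Selection Rules}

Three observations remove most of the remaining loops.

\emph{Rule 1.} A term $\bar u(p')X\s q\,u(p)$ does not contribute if the integrand $X$ contains no external momenta other than $K$ and $p'$. After integration, $\bar u(p')X$ becomes $\bar u(p')(a+b\s q')$, and (\ref{TR}) gives zero. The mirror statement holds for $\s q'$ next to $\bar u(p')$.

\emph{Rule 2.} A graph vanishes in the static limit if one leg enters at a nucleon vertex through an undifferentiated $u_\mu^\phi$. In the frame $\mathbf P=0$ both legs have zero energy. Static propagators do not depend on three-momentum, so the momentum of that leg, say $\mathbf q'$, appears only in its own vertex, and it appears linearly. The spin average is rotationally invariant. It is therefore $\mathbf q'\cdot\mathbf q$ times a function of $\mathbf q^2$, which is zero. This covers every leg on a leading-order nucleon vertex, at any number of loops.

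\emph{Rule 3.} A graph vanishes if both legs sit on one leading-order meson vertex, since that vertex is proportional to $q\cdot q'$.

To list the survivors, shrink the nucleon line to a point at which $n\ge2$ pion lines end. If the meson vertices have $n_i$ pion lines, then
\begin{equation}
L=1+\tfrac12(n-2)+\tfrac12\sum_i(n_i-2).
\label{LOOPS}
\end{equation}
A meson vertex with a single leg has odd $n_i$, and irreducibility requires $n_i\geq3$. Such a vertex cannot occur at one loop.

The graphs of order five are of four kinds.
\begin{enumerate}
\item One loop with two $c_i$ vertices. Both legs must avoid Rule 2, so each enters through $\chi_-^\phi$ at its own $c_1$ vertex. This is a \emph{bubble} on the nucleon line.
\item One loop with a third-order nucleon vertex. Both legs must sit on that vertex. Each needs two orders to avoid Rule 2, and only three are available. Nothing survives.
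\item One loop with an $\ell_i$ vertex. Both legs must sit on that vertex, and two pion lines run from it to the nucleon.
\item Two loops with leading vertices. The legs must sit on different meson vertices. Equation (\ref{LOOPS}) then forces $n=2$ and $n_1=n_2=3$, with no further meson vertex. Irreducibility excludes tadpoles. So two lines join the meson vertices, and one line runs from each to the nucleon.
\end{enumerate}
In the last two cases the lines end on two $g_A$ vertices, since the leading two-pion nucleon vertex is isovector. We call their sum the \emph{cloud}.

The graphs of order three and four have one loop and at most one $c_i$ vertex. Each leg on a $c_2$ vertex costs an extra order, because $P\cdot q=P\cdot q'=0$. Such a graph is either of order six, or of order five and removed by Rule 2. If both legs are on the $c_3$ vertex we get $q\cdot q'=0$. If both are on the $c_4$ vertex the graph is isovector. The $c_1$ vertex and the leading nucleon vertices have no bilinear term. By Rule 3, the legs must then sit on different nucleon vertices.

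This leaves three topologies. The bubble has two $\phi\xi$ vertices. The \emph{triangle} has one $\phi\xi$ vertex and two $g_A$ vertices. The \emph{box} has four $g_A$ vertices, with both legs inside the loop. A bubble of order three or four contains the leading $\phi\xi$ vertex in (\ref{WV}), which is proportional to $\s q$ or $\s q'$. It vanishes by Rule 1.

\section{One-Loop Graphs}

Write
\[
\langle X\rangle=\frac1i\int\!\frac{d^dk}{(2\pi)^d}\frac{X}{k^2-M^2},
\]
and let $D_1,D_2,D_3$ be $k^2-2p\cdot k$, $k^2-2p'\cdot k$ and $k^2-2K\cdot k$. Each crossed graph equals its direct partner at $s=u$.

The $c_1^2$ bubble is needed in the static limit. There only the delta function in $1/(-k_0+i0)$ contributes, and
\[
\Big\langle\frac{1}{-k_0+i0}\Big\rangle=\frac12\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{\mathbf k^2+M^2}=-\frac{M}{8\pi}.
\]
Each vertex is $-4c_1M^2/F^2$. Adding the crossed graph gives
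\begin{equation}
\Delta_{\rm bubble}=-\frac{4c_1^2M^5}{\pi F^2}.
\label{BUB}
\end{equation}

We evaluate the triangle and the box relativistically. With $S$ now the free propagator, both contain $\bar u(p')\s k\gamma_5S(p'-k)\s q'\gamma_5S(K-k)\equiv\bar u(p')Y$. The Dirac equation gives
\[
\bar u(p')\s k\gamma_5S(p'-k)=\bar u(p')\Big(1+\frac{2m\s k}{D_2}\Big)\gamma_5,\qquad
\bar u(p')\s q'(\s K+m)=0 .
\]
Moving $\s q'(\s K+m)$ to the left, we find
\[
Y=\s q'\s k\Big(\frac1{D_3}+\frac{4m^2}{D_2D_3}\Big)-\frac{2m\s q'}{D_2}-\frac{4my\,(2m+\s q'-\s k)}{D_2D_3}.
\]
Equation (\ref{TR}) then gives
\begin{equation}
\A[Y]=\frac{\bar y}{D_3}-\frac{4m^2}{D_2D_3}\Big[y-\frac{yz}{P^2}+\frac{M^2z}{2P^2}\Big],\qquad
\A[Y\s k\s q]=-\frac{8m^2y\bar x}{D_2D_3}.
\label{AY}
\end{equation}

In the triangle, the isoscalar part of the vertex (\ref{WV}) is $w^+-2w^-$. Dropping the terms removed in section {\bf V}, including those ending in $\s q$, leaves $w=-4c_1M^2+2(c_3-c_4)x$. There are four equal graphs, counting mirror and crossed images, so
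\[
\Delta_{\rm tri}=-\frac{g_A^2}{F^2}\big\langle w\,\A[Y]\big\rangle .
\]
Now $\bar y=k\cdot(q'-M^2P/2P^2)$, and the vector in parentheses is orthogonal to $p$, $q$ and $K$. The term $\bar y/D_3$ therefore integrates to zero. The reflection $y\to-y$ exchanges $D_2$ and $D_3$, so the other terms odd in $y$ also vanish. Only the last term of $\A[Y]$ remains.

Introduce Feynman parameters $\alpha_i$ for the $D_i$, with $\alpha=\sum\alpha_i\le1$. The denominator is
\[
h=\alpha^2m^2+M^2(1-\alpha-\alpha_1\alpha_3-\alpha_2\alpha_3-2\alpha_1\alpha_2).
\]
Since $P$, $q$ and $q'$ are orthogonal, a numerator that is at most linear in each of $x,y,z$ is evaluated by the substitution
\begin{equation}
z\to\alpha P^2,\qquad x\to\tfrac12M^2(\alpha_3+\alpha_2-\alpha_1),\qquad y\to\tfrac12M^2(\alpha_3+\alpha_1-\alpha_2).
\label{SUB}
\end{equation}
For the triangle $\alpha_1=0$, and
\begin{align}
\Delta_{\rm tri}&=\frac{g_A^2m^2M^4}{8\pi^2F^2}\int\!d\alpha_2\,d\alpha_3\,\frac{\alpha\,[4c_1-(c_3-c_4)\alpha]}{h}\nonumber\\
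&=\frac{g_A^2M^4}{16\pi^2F^2}(8c_1-c_3+c_4)-\frac{g_A^2c_1M^5}{4\pi mF^2}+O(M^6).
\label{TRI}
\end{align}
To this accuracy $h$ may be replaced by $\alpha^2m^2+M^2$, and the integral is elementary.

The box has isospin factor 3. Its right-hand end is
\[
\s q\gamma_5S(p-k)\s k\gamma_5u(p)=-\s q\Big(1+\frac{2m\s k}{D_1}\Big)u(p).
\]
Rule 1 removes the first term. For the second, use $\s q\s k=2x-\s k\s q$ and (\ref{AY}):
\[
\A[Y\s q\s k]=\frac{2x\bar y}{D_3}+\frac{8m^2z}{P^2D_2D_3}\Big[xy-\frac{M^2}{2}(x+y)\Big].
\]
The $\bar y$ term again integrates to zero. Including the crossed graph and using (\ref{SUB}),
\begin{align}
\Delta_{\rm box}&=-\frac{6g_A^4m^3}{F^2P^2}\Big\langle\frac{z\,[xy-M^2(x+y)/2]}{D_1D_2D_3}\Big\rangle
=\frac{3g_A^4m^3M^4}{32\pi^2F^2}\int\!d^3\alpha\,\frac{\alpha\,[2\alpha_3-\alpha_3^2+(\alpha_1-\alpha_2)^2]}{h^2}\nonumber\\
&=\frac{g_A^4m^3M^4}{32\pi^2F^2}\int_0^1\!\frac{\alpha^4\,d\alpha}{(\alpha^2m^2+M^2)^2}+O(M^6)
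=\frac{g_A^4M^4}{32\pi^2mF^2}-\frac{3g_A^4M^5}{128\pi m^2F^2}+O(M^6).
\label{BOX}
\end{align}

The $M^4$ terms in (\ref{TRI}) and (\ref{BOX}) are analytic and go into $C$. No term of order $M^3$ or $M^4\ln M$ has appeared, which explains the cancellation found by BKM.

There is a further check. The box is the only surviving loop of the leading Lagrangian, so it must reproduce the whole GSS result. The $M^4$ term of that result is $g_A^4M^4/32\pi^2mF^2$ (Eq.~(5) of \cite{BKM}), in agreement with (\ref{BOX}).

\section{Two-Loop Graphs}

The cloud contains the subamplitude $\phi^a(q)\,\xi^c(k_1)\to\phi^b(q')\,\xi^c(k_2)$, with $k_1$ and $k_2$ off shell. Let $\delta^{ab}\T$ be its average over $c$. Both legs have zero energy, so $\T$ is even in the loop energy, and the nucleon propagator again reduces to a delta function. With $\omega_i^2=\mathbf k_i^2+M^2$,
\begin{equation}
\Delta_{\rm cloud}=\frac{3g_A^2}{8}\int\!\frac{d^3k_1}{(2\pi)^3}\,\frac{\mathbf k_1\cdot\mathbf k_2}{\omega_1^2\,\omega_2^2}\;\T .
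\label{CL}
\end{equation}
To check the normalization, insert the $\chi_+^\phi$ vertex $\T=M^2/F^2$. This gives the known non-analytic term $-9g_A^2M^3/64\pi F^2$ of $\sigma(0)$ \cite{GSS}.

Put $Q=q+k_1$, $\kappa=q\cdot k_1$ and $\kappa'=q'\cdot k_2$. Let $l_1$ and $l_2=Q-l_1$ be the momenta in the inner loop. The vertex (\ref{V3}) has isospin components
\[
F^2V_0=3M^2+4\kappa,\qquad F^2V_1=-2q\cdot(l_1-l_2),\qquad F^2V_2=-2\kappa .
\]
The direct loop is weighted by $\frac12\cdot\frac19\sum_I(2I+1)V_IV_I'$. In $V_1V_1'$ the $g^{\mu\nu}$ part of the tensor integral is proportional to $q\cdot q'$ and drops out. The $\ell_i$ terms follow from (\ref{L4}), where $\ell_4$ multiplies $t-2M^2$ and cancels. With the loop function $J_\beta$ of Appendix A,
\begin{align}
F^4\T={}&\frac16\int_0^1\!d\beta\,J_\beta(Q^2)\Big[3M^4+4M^2(\kappa+\kappa')+12\kappa\kappa'
+4(1-2\beta)^2(M^2+\kappa)(M^2+\kappa')\Big]\nonumber\\
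&+\frac83(\ell_1+2\ell_2)\kappa\kappa'+\frac23\ell_3M^4+(k_1\leftrightarrow-k_2).
\label{KER}
\end{align}

This kernel can be checked in two ways. First, $\kappa+\kappa'$ and its crossed image add up to $-2M^2$. The pole of the loop is then
\[
\lambda\Big[\tfrac23M^4-\tfrac{40}{9}(\kappa\kappa'+{\rm crossed})\Big],
\]
and the standard poles of $\ell_1,\ell_2,\ell_3$ cancel it. Second, for $k_1$ and $k_2$ on shell and $Q^2=M^2$,
\[
F^2\T=\frac{M^4}{F^2}\Big[\frac13\bar J(M^2)+\frac{1}{96\pi^2}\Big(\frac43\bar\ell_1+\frac{16}{3}\bar\ell_2-2\bar\ell_3-\frac{38}{9}\Big)\Big].
\]
This must be the isoscalar remainder for a pion target (compare \cite{GS}). Subtracting the one-loop pion scalar form factor of \cite{GL} from $F^2$ times the isospin-averaged one-loop $\pi\pi$ amplitude of \cite{GL} gives the same expression.

The outer integral simplifies because
\[
\mathbf k_1\cdot\mathbf k_2=\tfrac12(\omega_1^2+\omega_2^2)+\tfrac12(t-2M^2).
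\]
The integral multiplying $t-2M^2$ is regular at the Cheng-Dashen point (Appendix B), so one pion propagator cancels. The crossed term in (\ref{KER}) doubles the direct one. The symmetry $q\leftrightarrow q'$ then lets us replace the weight in (\ref{CL}) by $1/\omega_1^2$.

Take $\mathbf Q$ as the integration variable. Since $\mathbf q^2=\mathbf q'^2=-M^2$,
\[
\omega_1^2=\mathbf Q^2-2\,\mathbf q\cdot\mathbf Q,\qquad
\kappa=-M^2-\mathbf q\cdot\mathbf Q,\qquad \kappa'=-M^2-\mathbf q'\cdot\mathbf Q .
\]
The vector $\mathbf q'$ now appears only through $\kappa'$, and linearly. The term $\mathbf q'\cdot\mathbf Q$ integrates to a multiple of $\mathbf q'\cdot\mathbf q$, so we may set $\kappa'=-M^2$. Also $\kappa/\omega_1^2$ is odd in $\mathbf k_1$, so $\ell_1$ and $\ell_2$ drop out. These steps hold in any dimension and leave
\begin{equation}
\Delta_{\rm cloud}=\frac{g_A^2M^2}{8F^4}\int\!\frac{d^3Q}{(2\pi)^3}\,\frac{4\ell_3M^2-(M^2+8\kappa)J(-\mathbf Q^2)}{\omega_1^2}.
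\end{equation}

Split $J=J(0)+\bar J$. The combination $J(0)-4\ell_3=(\bar\ell_3-1)/16\pi^2$ is finite and contributes $(\bar\ell_3-1)M^3/64\pi^3$ to the integral. Appendix B shows that $\bar J$ contributes $-(5+3\pi^2/4)M^3/64\pi^3$. Therefore
\begin{equation}
\Delta_{\rm cloud}=\frac{g_A^2M^5}{512\pi^3F^4}\Big[\bar\ell_3-6-\frac{3\pi^2}{4}\Big].
\label{CLOUD}
\end{equation}
The sum of (\ref{BUB}), (\ref{TRI}), (\ref{BOX}) and (\ref{CLOUD}) establishes (\ref{MAIN}).

\section{The Pion-Nucleon Sigma Term}

To this order $c_1$ can be traded for $\sigma_{\pi N}$, as in the on-shell scheme of SYZ. Equation (\ref{LET}) becomes
\begin{align}
F^2\bar D^+={}&\sigma(2M^2)+CM^4-\frac{M\sigma_{\pi N}^2}{4\pi F^2}+\frac{g_A^2M^3\sigma_{\pi N}}{16\pi mF^2}
-\frac{3g_A^4M^5}{128\pi m^2F^2}+\Delta_{\rm cloud}+O(M^6).
\label{OS}
\end{align}
The relation between the amplitude and the sigma term is thus not linear. The quadratic term is S-wave rescattering: a zero-range interaction of strength $\sigma_{\pi N}/F^2$, iterated once at zero pion energy, gives exactly this value. Graphs quadratic in $\sigma_{\pi N}$ already appear in Appendix B of SYZ. Their loop functions are subtracted there and the constants are fitted, so this term was not isolated.

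The sign of the fifth-order term does not depend on $c_1$. The first bracket in (\ref{MAIN}) equals
\[
4\Big(c_1+\frac{g_A^2}{32m}\Big)^2+\frac{5g_A^4}{256m^2}>0,
\]
and the cloud is negative for $\bar\ell_3<13.4$.

For its size, take $M=139.57$ MeV, $m=938.27$ MeV, $F=92.2$ MeV, $g_A=1.27$ and $\bar\ell_3=2.9\pm2.4$ \cite{GL}. We use either $\sigma_{\pi N}=59$ MeV in (\ref{OS}), or the fourth-order value of $c_1$ from \cite{LEC} in (\ref{MAIN}). The $M^5$ terms, in MeV, are
\[
\begin{array}{l|rrrr|r}
&\text{bubble}&\text{triangle}&\text{box}&\text{cloud}&\text{sum}\\ \hline
\sigma_{\pi N}=59\ \text{MeV}&-4.55&0.65&-0.14&-0.78&-4.8\\
c_1=-1.11\ \text{GeV}^{-1}&-9.77&0.95&-0.14&-0.78&-9.7
\end{array}
\]
The error from $\bar\ell_3$ is 0.2 MeV. The two rows differ by terms of order $M^6$, so higher orders need not be small.

Both sums are more than twice the 2 MeV allowed for all of $\Delta_R$ in \cite{RS,REV}. That allowance comes from a resonance estimate of $CM^4$. If we accept the estimate, $\Delta_R$ through fifth order lies between about $-12$ and $-3$ MeV. A negative remainder raises the extracted sigma term. For example, setting $C=0$ and truncating (\ref{OS}) moves 59 MeV to about 65 MeV.

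This is not a new determination of $\sigma_{\pi N}$. Symmetry does not fix $C$, and we have not computed the sixth order. Either could cancel part of the new term. What follows is that $|\Delta_R|\lesssim2$ MeV requires such a cancellation, and cannot be inferred from the absence of non-analytic terms at one loop.

\section{Conclusions}

We have extended the on-shell relation between $\pi N$ scattering and the sigma term from one loop to two loops at the Cheng-Dashen point. The result (\ref{MAIN}) is complete at order $M^5$. None of the third-order nucleon constants enters, and neither do $c_2$, $c_3$, $c_4$, $\ell_1$, $\ell_2$ or $\ell_4$. The first chiral logarithm in the remainder is $-g_A^2M^5\ln M/256\pi^3F^4$.

The two-loop cloud is below 1 MeV in magnitude. The rescattering term of the same order is several times larger, and exceeds the quoted total error on $\sigma_{\pi N}$. A firm value for the remainder now needs the sixth order and an independent determination of $C$. The selection rules hold at any number of loops and should shorten the first of these tasks.

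\appendix
\section{}

With $\eta=\xi/2F$ and $\nabla_\mu\eta=\partial_\mu\eta+[\Gamma^\phi_\mu,\eta]$, the choice (\ref{SPLIT}) gives
\begin{align*}
u_\mu&=u^\phi_\mu-2\nabla_\mu\eta-\tfrac12[\eta,[\eta,u^\phi_\mu]]+\tfrac13[\eta,[\eta,\nabla_\mu\eta]]+\dots,\\
\Gamma_\mu&=\Gamma^\phi_\mu-\tfrac12[\eta,u^\phi_\mu]+\tfrac12[\eta,\nabla_\mu\eta]+\dots .
\end{align*}
We quote vertices as matrix elements of ${\cal L}$. A graph with one pion line and $n$ nucleon vertices then contributes $(-1)^n\langle V_nS\cdots SV_1\rangle$ to $T$.

A nucleon absorbs a leg or a pion of momentum $k$ with the vertex $ig_A\s k\gamma_5\tau^a/2F$. It absorbs $\phi^a(q)$ and emits $\xi^c(k)$ with the vertex
\begin{gather}
\frac{1}{F^2}\big(\delta^{ca}w^++i\epsilon^{cae}\tau^ew^-\big),\qquad
w^-=\tfrac12\s q+\tfrac12c_4[\s q,\s k],\nonumber\\
w^+=-4c_1M^2+2c_3\,q\cdot k+\frac{c_2}{m^2}\sum_{i=1,2}(p_i\cdot q)(p_i\cdot k),
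\label{WV}
\end{gather}
where $p_1$ and $p_2$ are the nucleon momenta at the vertex.

In the meson vertices, $\phi$ and $\xi$ denote isovectors. The leading terms needed for $G_{AA}$ are
\begin{align}
{\cal L}_{\phi\phi\xi\xi}&=-\frac{1}{2F^2}\big[\xi^2(\partial\phi)^2-(\xi\cdot\partial\phi)^2\big],\label{L22}\\
{\cal L}_{\phi\xi\xi\xi}&=-\frac{2}{3F^2}\big[\xi^2\,\partial_\mu\phi\cdot\partial^\mu\xi-(\xi\cdot\partial_\mu\phi)(\xi\cdot\partial^\mu\xi)\big]+\frac{M^2}{6F^2}(\phi\cdot\xi)\,\xi^2 .\nonumber
\end{align}
For $\phi^a(q)$ on shell and all momenta incoming, the second gives
\begin{equation}
V^{abcd}=\frac{1}{F^2}\,\delta^{ab}\delta^{cd}(M^2+2q\cdot k_b)+\text{two permutations of }b,c,d .
\label{V3}
\end{equation}
At fourth order, omitting terms proportional to $q\cdot q'$,
\begin{align}
F^4{\cal L}_{\phi\phi\xi\xi}={}&4\ell_1(\partial_\mu\phi\cdot\partial^\mu\xi)^2
+2\ell_2\big[(\partial_\mu\phi\cdot\partial_\nu\xi)(\partial^\nu\phi\cdot\partial^\mu\xi)+(\partial_\mu\phi\cdot\partial_\nu\phi)(\partial^\mu\xi\cdot\partial^\nu\xi)\big]\nonumber\\
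&+(\ell_3+\ell_4)M^4(\phi\cdot\xi)^2-2\ell_4M^2(\phi\cdot\xi)(\partial_\mu\phi\cdot\partial^\mu\xi).
\label{L4}
\end{align}

The two-pion loop function is
\[
J(s)=\int_0^1\!d\beta\,J_\beta(s),\qquad
J_\beta(s)=\frac{\Gamma(2-d/2)}{(4\pi)^{d/2}}\big[M^2-\beta(1-\beta)s\big]^{d/2-2},
\]
and $\bar J(s)=J(s)-J(0)$. Let $\lambda$ be the pole term of \cite{GL}, taken at the scale $M$. Then
\[
J(0)=-2\lambda-\frac1{16\pi^2},\qquad
\ell_i=\gamma_i\Big(\lambda+\frac{\bar\ell_i}{32\pi^2}\Big),\qquad
(\gamma_1,\gamma_2,\gamma_3)=\Big(\frac13,\frac23,-\frac12\Big).
\]

\section{}

Set $M=1$. Since $-(1+8\kappa)=7+4\mathbf Q^2-4\omega_1^2$, the integral needed in section {\bf VII} is
\[
I=\int\!\frac{d^3Q}{(2\pi)^3}\,\frac{7+4\mathbf Q^2-4\omega_1^2}{\omega_1^2}\,\bar J(-\mathbf Q^2).
\]
We use the spectral representation
\[
\bar J(-\mathbf Q^2)=\frac{1}{16\pi^2}\int_4^\infty\!d\mu^2\sqrt{1-\frac4{\mu^2}}\,\Big[\frac{1}{\mathbf Q^2+\mu^2}-\frac1{\mu^2}\Big].
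\]

All integrals are continued from real $\mathbf q$ and $\mathbf q'$. Combine $\mathbf Q^2+\mu^2$, $\omega_1^2$ and $\omega_2^2$ with Feynman parameters $\alpha_0,\alpha_1,\alpha_2$. The denominator decreases along the continuation and ends at $\alpha_0\mu^2+\alpha_1^2+\alpha_2^2>0$. This proves the regularity used in section {\bf VII}.

In three dimensions a single propagator of mass $\mu$ integrates to $-\mu/4\pi$. For two propagators,
\[
\int\!\frac{d^3Q}{(2\pi)^3}\frac{1}{(\mathbf Q^2+\mu^2)\,\omega_1^2}
=\frac{1}{4\pi|\mathbf q|}\arctan\frac{|\mathbf q|}{1+\mu}\;\longrightarrow\;\frac1{8\pi}\ln\Big(1+\frac2\mu\Big)
\quad\text{at }\mathbf q^2=-1 .
\]
At fixed $\mu$, the $\mathbf Q$ integral is therefore
\[
\frac{7-4\mu^2}{8\pi}\ln\Big(1+\frac2\mu\Big)+\frac{\mu-1}{\pi}-\frac{1}{4\pi\mu^2}=\frac{5}{12\pi\mu}+O(\mu^{-3}).
\]

The $\mu$ integral has a linear divergence, which dimensional regularization discards. A pole at $d=4$ would require a term in $\mu^{-2}$ here. The region $|\mathbf Q|\sim\mu$ gives only odd powers of $\mu$ as $d\to4$. In the region $|\mathbf Q|\sim1$, the subtraction in $\bar J$ removes the $\mu^{-2}$ term for every $d$. We may therefore set $d=4$ and take the finite part, which is the constant term in the expansion for a large upper limit. With $\mu=2v$ and $r=\sqrt{v^2-1}$,
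\[
16\pi^3I={\rm f.p.}\int_1^\infty\!dv\;r\Big[(7-16v^2)\ln\Big(1+\frac1v\Big)+16v-8-\frac{1}{2v^2}\Big].
\]

Put $v=\cosh\theta$. A primitive of $r(7-16v^2)$ is $rv(\frac{11}{2}-4v^2)-\frac32\theta$. Integrate the logarithm by parts. The boundary term has finite part $-\frac{11}{4}$. The term in $\theta$ gives
\[
-\frac32\int_1^\infty\!\frac{\theta\,dv}{v(v+1)}=-\frac32\int_0^\infty\!d\theta\,\ln(1+{\rm sech}\,\theta)=-\frac{3\pi^2}{16}.
\]
What is left is
\[
\int\!dv\;r\Big[12v-4+\frac{3}{2(v+1)}-\frac{1}{2v^2}\Big]=4r^3-2vr+\frac32r+\frac{r}{2v},
\]
which vanishes at $v=1$ and has finite part $\frac32$ at infinity. Adding the three pieces and restoring $M$,
\[
I=-\frac{M^3}{64\pi^3}\Big(5+\frac{3\pi^2}{4}\Big).
\]

\begin{thebibliography}{99}
\bibitem{W} S. Weinberg, in \emph{Lectures on Elementary Particles and Quantum Field Theory}, Brandeis Summer Institute (MIT Press, 1970).
\bibitem{YZ} H. Yamagishi and I. Zahed, Ann. Phys. {\bf 247}, 292 (1996).
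\bibitem{CD} T. P. Cheng and R. Dashen, Phys. Rev. Lett. {\bf 26}, 594 (1971).
\bibitem{BPP} L. S. Brown, W. J. Pardee and R. D. Peccei, Phys. Rev. D {\bf 4}, 2801 (1971).
\bibitem{SYZ} J. V. Steele, H. Yamagishi and I. Zahed, \emph{On-Shell Approach to Pion-Nucleon Physics}, hep-ph/9707399.
\bibitem{GSS} J. Gasser, M. E. Sainio and A. \v{S}varc, Nucl. Phys. B {\bf 307}, 779 (1988).
\bibitem{BKM} V. Bernard, N. Kaiser and U.-G. Mei\ss ner, Phys. Lett. B {\bf 389}, 144 (1996), hep-ph/9607245.
\bibitem{BL} T. Becher and H. Leutwyler, JHEP {\bf 06}, 017 (2001), hep-ph/0103263.
\bibitem{RS} M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Mei\ss ner, Phys. Rev. Lett. {\bf 115}, 092301 (2015).
\bibitem{REV} M. Hoferichter and J. Ruiz de Elvira, arXiv:2506.23902.
\bibitem{MASS} J. A. McGovern and M. C. Birse, hep-ph/9807384; M. R. Schindler, D. Djukanovic, J. Gegelia and S. Scherer, Phys. Lett. B {\bf 649}, 390 (2007).
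\bibitem{SIG2} Z.-R. Liang et al., arXiv:2508.11435; H.-X. Chen, F.-K. Guo, Z.-R. Liang, U.-G. Mei\ss ner and D.-L. Yao, arXiv:2612.08934.
\bibitem{GL} J. Gasser and H. Leutwyler, Ann. Phys. {\bf 158}, 142 (1984).
\bibitem{FMMS} N. Fettes, U.-G. Mei\ss ner, M. Moj\v{z}i\v{s} and S. Steininger, Ann. Phys. {\bf 283}, 273 (2000).
\bibitem{HB} E. Jenkins and A. V. Manohar, Phys. Lett. B {\bf 255}, 558 (1991); V. Bernard, N. Kaiser, J. Kambor and U.-G. Mei\ss ner, Nucl. Phys. B {\bf 388}, 315 (1992).
\bibitem{IR} T. Becher and H. Leutwyler, Eur. Phys. J. C {\bf 9}, 643 (1999).
\bibitem{BG} J. Honerkamp, Nucl. Phys. B {\bf 36}, 130 (1972); L. F. Abbott, M. T. Grisaru and R. K. Schaefer, Nucl. Phys. B {\bf 229}, 372 (1983).
\bibitem{GS} J. Gasser and M. E. Sainio, hep-ph/0002283.
\bibitem{LEC} M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Mei\ss ner, arXiv:1507.07552.
\end{thebibliography}

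\end{document}
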